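\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[all]{xy}
\usepackage[top=1.3in,bottom=1.3in,left=1.2in,right=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\la}{\Lambda}
\newcommand{\add}{\mathsf{add}\,}
\newcommand{\md}{\mathsf{mod}\,}
\newcommand{\coh}{\mathsf{coh}\,}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
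\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{center}
{\Large\bf Maximal green sequences of unbounded length}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $\C$ be the cluster category of a weighted projective line of type $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. We exhibit a cluster-tilting object $T$ in $\C$ which can be taken to $T[1]$ by arbitrarily long finite sequences of left mutations. Hence there are quivers, and finite dimensional algebras, with infinitely many maximal green sequences. This answers the general finiteness question for maximal green sequences in the negative, already for the mutation-finite types $E_6^{(1,1)}$, $E_7^{(1,1)}$ and $E_8^{(1,1)}$. For the standard quivers attached to weight triples, we show that finiteness holds precisely in the domestic case. As an application, we obtain algebras with infinitely many maximal green sequences, of which only finitely many come from stability conditions.
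\end{abstract}

\section{Introduction}

Mutation of cluster-tilting objects \cite{BMRRT,IY} is the categorical form of mutation in cluster algebras. Adachi, Iyama and Reiten \cite{AIR} extended it to support $\tau$-tilting modules over any finite dimensional algebra. These modules are ordered by inclusion of their torsion classes, so every mutation has a direction. For a triangulated category with a Serre functor and a cluster-tilting object $T$, Yang and Zhu \cite{YZ} described this order and the resulting left and right mutations intrinsically, in terms of $T[1]$-cluster tilting objects. The largest element of their poset is $T$ and the smallest is $T[1]$.
\medskip

A finite sequence of left mutations from the largest element to the smallest is called a \emph{maximal green sequence}. Keller \cite{K2} introduced these sequences for quivers, and each of them writes the refined Donaldson--Thomas invariant as a finite product of quantum dilogarithms. For an algebra, they are the finite maximal chains of torsion classes \cite{BDP,BST}.
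\medskip

Even when the poset is infinite, few of its elements tend to lie on such a sequence. Br\"ustle, Dupont and P\'erotin \cite{BDP} proved that the number of maximal green sequences is finite for acyclic quivers of affine type and for acyclic quivers with three vertices. Br\"ustle, Hermes, Igusa and Todorov \cite{BHIT} proved it for all quivers mutation equivalent to an affine one. As far as we know, the general question has remained open.

\begin{que}\label{que}
Does every quiver, and every finite dimensional algebra, have only finitely many maximal green sequences?
\end{que}

Since there are finitely many mutations at each step, it is equivalent to ask whether the lengths of these sequences are bounded. We answer the question using the following quivers.

\begin{defn}
For $p_1,p_2,p_3\geq 2$, the quiver $Q(p_1,p_2,p_3)$ consists of one double arrow $b\rightrightarrows a$ and, for each $i=1,2,3$, an arm attached as follows:
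$$\xymatrix@R=0.25cm{
a\ar[dr]\\
& s_{i,1}\ar[dl] & s_{i,2}\ar[l] & \cdots\ar[l] & s_{i,p_i-1}.\ar[l]\\
b\ar@<0.5ex>[uu]\ar@<-0.5ex>[uu]}$$
\end{defn}

The quivers $Q(3,3,3)$, $Q(2,4,4)$ and $Q(2,3,6)$ have $8$, $9$ and $10$ vertices. They represent the exceptional finite mutation classes $E_6^{(1,1)}$, $E_7^{(1,1)}$ and $E_8^{(1,1)}$ (see \cite{BG}).

\begin{thm}[Theorem \ref{thm:cluster} and Corollary \ref{cor:dichotomy}]\label{thm:intro1}
The quiver $Q(p_1,p_2,p_3)$ has infinitely many maximal green sequences if and only if
$$\frac1{p_1}+\frac1{p_2}+\frac1{p_3}\leq 1.$$
\end{thm}

The `only if' part follows from \cite{BHIT}. The `if' part is new, and we deduce it from a statement about squid algebras, which are recalled in Section \ref{sect:squid}.

\begin{thm}[Theorem \ref{thm:main} and Corollary \ref{cor:linear}]\label{thm:intro2}
Let $\la$ be the squid algebra of type $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$. Then $\la$ has maximal green sequences of arbitrarily large length. Only finitely many of its maximal green sequences are linear, that is, induced by a slope function.
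\end{thm}

Our main tool is the classification of sheaves on a tubular weighted projective line by rational slopes, due to Geigle, Lenzing and Meltzer \cite{GL,LM1,LM2}. Its use in the study of cluster-tilting mutation goes back to \cite{BKL,BG}. Every slope carries a one-parameter family of bricks, so the chain of torsion classes given by slopes is far from finite. We perturb this chain, using a few exceptional objects, so that only finitely many indecomposables lie between two consecutive torsion classes. The perturbation can be made along a sequence of lattice vectors satisfying $v_{i-1}+v_{i+1}=a_iv_i$ with all $a_i\leq 3$. Such sequences can be arbitrarily long: they come from zigzag triangulations of polygons, as in the work of Conway and Coxeter \cite{CC}. We do not settle Question \ref{que} for wild acyclic quivers.
\medskip

Section \ref{sect:2} collects the facts we need about torsion classes, green mutations and weighted projective lines. Section \ref{sect:3} constructs long chains of torsion classes over the squid algebra. Section \ref{sect:4} transfers them to the cluster category, proves Theorem \ref{thm:intro1}, and treats linear sequences. Section \ref{sect:5} illustrates the construction.
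\medskip

We use the following conventions. The field $k$ is algebraically closed and $D=\Hom_k(-,k)$. Modules are finite dimensional left modules, and objects are counted up to isomorphism. For a class $\T$ in an abelian category, $\T^\perp$ consists of the objects $M$ with $\Hom(\T,M)=0$. The quiver of a basic object $U=\bigoplus U_i$ has one arrow $j\to i$ for each basis element of the space of irreducible maps $U_i\to U_j$ in $\add U$.

\section{Preliminaries}\label{sect:2}

\subsection{Support $\tau$-tilting modules and torsion classes}

Let $\la$ be a finite dimensional algebra. By \cite{AIR}, basic support $\tau$-tilting modules, basic two-term silting complexes and functorially finite torsion classes correspond bijectively. The torsion class $\T_U$ of a two-term silting complex $U$ is generated by $H^0(U)$, and
\begin{equation}\label{eq:pair}
\T_U=\{M\mid \Hom(U,M[1])=0\},\qquad \T_U^\perp=\{M\mid \Hom(U,M)=0\}.
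\end{equation}
The classes of the indecomposable summands of $U$ form a basis of the Grothendieck group of perfect complexes. The left mutation $U'$ of $U$ at an indecomposable summand $U_h$ replaces $U_h$ by the indecomposable object $U_h'$ in an exchange triangle
\begin{equation}\label{eq:exchange}
U_h\longrightarrow B\longrightarrow U_h'\longrightarrow U_h[1],\qquad B\in\add(U/U_h).
\end{equation}

\begin{thm}[{\cite[Theorem 3.1]{DIJ}}]\label{thm:DIJ}
If a torsion class $\T$ is properly contained in $\T_U$, then $U$ has a two-term left mutation $U'$ with $\T\subseteq\T_{U'}\subsetneq\T_U$.
\end{thm}

Thus a finite maximal chain of torsion classes is the same as a sequence of left mutations from $\la$ to $\la[1]$. We call it a \emph{maximal green sequence} of $\la$.

\subsection{Maximal green sequences of quivers}

Let $Q$ be a quiver without loops or $2$-cycles. Frame it by adding a frozen vertex $i'$ and an arrow $i\to i'$ for every vertex $i$. After a sequence of mutations at vertices of $Q$, the \emph{$c$-vector} $c_j$ has as its $i$-th entry the number of arrows $j\to i'$ minus the number of arrows $i'\to j$. The vertex $j$ is \emph{green} if $c_j\geq0$ and \emph{red} if $c_j\leq 0$. Mutation at a green vertex $h$ acts by
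\begin{equation}\label{eq:cvector}
c_h'=-c_h,\qquad c_j'=c_j+b_{jh}c_h\quad(j\neq h),
\end{equation}
where $b_{jh}$ is the number of arrows $j\to h$. A \emph{maximal green sequence} of $Q$ is a finite sequence of mutations at green vertices after which every vertex is red.

The next lemma is a special case of the known behaviour of triangular extensions \cite{GM}.

\begin{lem}\label{lem:source}
Let $Q'$ be obtained from $Q$ by adding a vertex $z$ and one arrow $z\to s$. Mutation at $z$, followed by any maximal green sequence of $Q$, is a maximal green sequence of $Q'$.
\end{lem}
\begin{proof}
Mutation at $z$ only reverses the two arrows at $z$ in the framed quiver, and makes $z$ red. From then on, $z$ is joined to the vertices of $Q$ in the same way as the frozen vertex $s'$. Hence there is never an arrow from $z$ to a green vertex of $Q$. By \eqref{eq:cvector}, $z$ stays red, and the other $c$-vectors evolve as they do for $Q$.
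\end{proof}

\subsection{Tubular weighted projective lines}

From now on, $\XX$ is the weighted projective line of type
$$(p_1,p_2,p_3)\in\{(3,3,3),\ (2,4,4),\ (2,3,6)\}.$$
Put $p=p_3\geq3$ and $\D=D^b(\coh\XX)$. The Picard group is generated by $x_1,x_2,x_3$, subject to $p_1x_1=p_2x_2=p_3x_3=c$, and $\deg x_i=p/p_i$. Each element has a unique normal form $z=\sum l_ix_i+lc$ with $0\leq l_i<p_i$, and
\begin{equation}\label{eq:effective}
\Hom(\OO,\OO(z))\neq0\iff l\geq0.
\end{equation}
The dualizing element $\omega=c-x_1-x_2-x_3$ has degree $0$ and order $p$. The Auslander--Reiten translation $\tau$ of $\D$ is the twist by $\omega$, so that $\Hom(X,Y[1])\simeq D\Hom(Y,\tau X)$.

Let $\chi$ be the Euler form, and put $v(X)=(\rk X,\deg X)\in\ZZ^2$. The following facts are proved in \cite{GL,LM1,LM2}.

\begin{thm}\label{thm:tubular}
\begin{enumerate}[(a)]
\item For all $X,Y$ we have $\sum_{j=0}^{p-1}\chi(\tau^jX,Y)=\det(v(X),v(Y))$.
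\item The quadratic form $\chi(x,x)$ on $K_0(\D)\otimes\RR$ is positive semidefinite. Its radical $R$ is the space of $\tau$-fixed vectors, and $v:R\to\RR^2$ is an isomorphism.
\item Every indecomposable sheaf is semistable with respect to the slope $\deg/\rk$.
\item For every $\mu\in\mathbb{Q}\cup\{\infty\}$, some triangle autoequivalence of $\D$ maps the category of semistable sheaves of slope $\mu$ onto the category of finite length sheaves.
\end{enumerate}
\end{thm}

We record some consequences. By (a) and (b),
\begin{equation}\label{eq:radical}
p\,\chi(x,r)=\det(v(x),v(r))=-p\,\chi(r,x)\qquad\text{for }r\in R.
\end{equation}
By (a), every autoequivalence acts on the vectors $v(X)$ through an element of $SL_2(\ZZ)$.

Each indecomposable object $X$ is a shift of a sheaf. Its \emph{phase} $\phi(X)\in\RR$ is defined by the following conditions: $v(X)$ has argument $\pi\phi(X)$, sheaves have phase in $(-\frac12,\frac12]$, and $\phi(X[1])=\phi(X)+1$. Then $\phi(\tau X)=\phi(X)$. For indecomposable $X$ and $Y$, (c) and Serre duality give
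\begin{equation}\label{eq:phase}
\Hom(X,Y)\neq0\ \Longrightarrow\ \phi(X)\leq\phi(Y)\leq\phi(X)+1.
\end{equation}
In particular, $\chi(X,Y)=\dim\Hom(X,Y)-\dim\Hom(X,Y[1])$ whenever the two phases differ by less than $1$. Moreover,
\begin{equation}\label{eq:count}
\sum_{j=0}^{p-1}\dim\Hom(\tau^jX,Y)=\det(v(X),v(Y))\qquad\text{if }0<\phi(Y)-\phi(X)<1.
\end{equation}

By (d), the indecomposables of a given phase with rational direction form pairwise orthogonal tubes. Three of these have ranks $p_1,p_2,p_3$, and the infinitely many others have rank one. Hence every indecomposable $X$ has $\chi(X,X)\in\{0,1\}$, and if $\chi(X,X)=1$ then $X$ is determined by its class and its phase.

We call an indecomposable $X$ \emph{primitive} if $v(X)$ is a primitive vector. Under (d), primitive objects correspond to the simple sheaves of degree one, which lie in tubes of rank $p$. So they exist in every phase with rational direction, and
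\begin{equation}\label{eq:orbit}
\Hom(\tau^jX,X)=0\qquad\text{if $X$ is primitive and }0<j<p.
\end{equation}

\subsection{The squid algebra and the cluster category}\label{sect:squid}

For $1\leq j<p_i$, let $S_i^{[j]}$ be the cokernel of $\OO(c-jx_i)\to\OO(c)$. This is a uniserial sheaf with top $S_i^{[1]}$. The sheaf
$$T=\OO\oplus\OO(c)\oplus\bigoplus_{i=1}^3\bigoplus_{j=1}^{p_i-1}S_i^{[j]}$$
is tilting, and $\la=\End^{op}_\D(T)$ is the \emph{squid algebra} (see \cite{BKL}). We identify $\D$ with $D^b(\md\la)$, and $\md\la$ with
$$\A=\{M\in\D\mid\Hom(T,M[j])=0\text{ for all }j\neq0\}.$$
The summands of $T$ have phases in $[0,\frac12]$. So \eqref{eq:phase} shows that all indecomposables of $\A$ have phase in $[0,\frac32]$, and that all indecomposables of $\D$ with phase in $(\frac12,1)$ belong to $\A$.

We write $S=S_3^{[1]}$, so $v(S)=(0,1)$. We have $\Hom(\OO(z),S)\neq0$ if and only if $l_3=0$ in the normal form of $z$. Thus $\Hom(T,\tau^jS)=0$ for $0<j<p$, and therefore
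\begin{equation}\label{eq:simples}
\tau^jS[1]\in\A\qquad\text{for }0<j<p.
\end{equation}

The cluster category $\C=\D/\tau^{-1}[1]$ is a Hom-finite $2$-Calabi--Yau triangulated category, and the projection $\D\to\C$ is a triangle functor \cite{K1}.

\begin{thm}[\cite{BKL}]\label{thm:BKL}
The quivers of the cluster-tilting objects in $\C$ have no loops or $2$-cycles, and mutation of cluster-tilting objects induces mutation of their quivers. The object $T$ is cluster-tilting in $\C$, with quiver $Q(p_1,p_2,p_3)$.
\end{thm}

Here $a$, $b$ and $s_{i,j}$ correspond to $\OO$, $\OO(c)$ and $S_i^{[p_i-j]}$. The arrows $a\to s_{i,1}$ come from the three relations of $\la$. The definition of $T$ and Theorem \ref{thm:BKL} are valid for arbitrary weight triples.

\section{Long chains of support $\tau$-tilting modules}\label{sect:3}

In this section we construct long maximal green sequences of $\la$. The first lemma says that two orthogonality conditions are enough to cut out a finite set of indecomposables.

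\begin{lem}\label{lem:finite}
Let $J\subset\RR$ be a closed interval of length less than $1$. Let $L$ and $N$ be indecomposables with phases in $J$, such that $\phi(L)<\phi(N)$. Then only finitely many indecomposables $M$ satisfy
$$\phi(M)\in J,\qquad \Hom(L,M)=0,\qquad\Hom(M,N)=0.$$
\end{lem}
\begin{proof}
Let $\Sigma\subset\RR^2$ be the closed sector with arguments in $\pi J$. The class of such an $M$ is a nonzero point of the closed cone
$$C=\{x\in K_0(\D)\otimes\RR\mid v(x)\in\Sigma,\ \chi(L,x)\leq0,\ \chi(x,N)\leq0\}.$$
Suppose that $0\neq r\in C\cap R$. Then $v(r)\neq0$ has argument $\pi\psi$ for some $\psi\in J$. By \eqref{eq:radical}, the two inequalities say that $\psi\leq\phi(L)$ and $\psi\geq\phi(N)$. This is impossible, so $C\cap R=0$.

Hence $\chi(x,x)>0$ on $C\setminus\{0\}$, and the set $\{x\in C\mid\chi(x,x)\leq1\}$ is bounded. It follows that $\chi(M,M)=1$ and that there are finitely many possibilities for the class of $M$. The class determines the phase in $J$, and so it determines $M$.
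\end{proof}

Next we produce objects with the required orthogonality. For the three weight types, in order, put
$$y=2x_1+2x_2+2x_3-c,\qquad y=x_1+2x_2+3x_3-c,\qquad y=2x_2+5x_3-c.$$
For $a\in\{1,2,3\}$, the element $y_a=y-(3-a)x_3$ has degree $a$, and $\Hom(\OO,\OO(y_a))=0$ by \eqref{eq:effective}.

\begin{lem}\label{lem:choice}
\begin{enumerate}[(1)]
\item Let $L$ be primitive, let $w\in\ZZ^2$ satisfy $\det(v(L),w)=1$, and let $a\in\{1,2,3\}$. Then there is a primitive object $N$ such that
$$v(N)=aw-v(L),\qquad 0<\phi(N)-\phi(L)<1,\qquad \Hom(L,N)=0.$$
\item Let $N$ and $N'$ be primitive, with $\det(v(N),v(N'))=1$ and $0<\phi(N')-\phi(N)<1$. Then some $L=\tau^jN$ satisfies $\Hom(L,N\oplus N')=0$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Theorem \ref{thm:tubular}(d), there is an autoequivalence $\Psi$ whose action on $\ZZ^2$ sends $w$ to $(0,1)$. Then $L'=\Psi L$ has rank $\det(v(L'),(0,1))=1$, so it is an even shift of a line bundle. Put $N'=L'(\omega-y_a)[1]$. We have $v(N')=(0,a)-v(L')$, and Serre duality gives
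$$\Hom(L',N')\simeq D\Hom(\OO,\OO(y_a))=0.$$
Thus $N=\Psi^{-1}N'$ is primitive, has the required vector, and satisfies $\Hom(L,N)=0$.

It remains to check the phase. Since $0<\phi(N')-\phi(L')<1$, formula \eqref{eq:count} gives $\Hom(\tau^jL',N')\neq0$ for some $j$. Then $\Hom(\tau^jL,N)\neq0$, and $0\leq\phi(N)-\phi(L)\leq1$ by \eqref{eq:phase}. Both inequalities are strict because $\det(v(L),v(N))=a\neq0$.

(2) By \eqref{eq:count}, exactly one residue $j$ modulo $p$ has $\Hom(\tau^jN,N')\neq0$. By \eqref{eq:orbit}, only $j=0$ has $\Hom(\tau^jN,N)\neq0$. Since $p\geq3$, another residue is available.
\end{proof}

The bound $a\leq3$ leaves room for arbitrarily long sequences of vectors.

\begin{lem}\label{lem:vectors}
For every $m\geq4$ there are vectors $v_0,\dots,v_{m+1}\in\ZZ^2$ such that:
\begin{enumerate}[(a)]
\item $v_0=(1,0)$, $v_1=(0,1)$, $v_2=(-1,3)$, $v_{m-1}=(-1,2)$, $v_m=(-1,1)$, $v_{m+1}=(0,-1)$;
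\item $\det(v_i,v_{i+1})=1$ for all $i$, and the arguments $\pi\phi_i$ of the $v_i$ satisfy
$$0=\phi_0<\phi_1=\tfrac12<\phi_2<\dots<\phi_m=\tfrac34<\phi_{m+1}=\tfrac32;$$
\item $v_{i-1}+v_{i+1}=a_iv_i$ with $a_i\in\{1,2,3\}$ for $1\leq i\leq m$.
\end{enumerate}
\end{lem}
\begin{proof}
We prove in addition that $\{a_j,a_{j+1}\}=\{1,2\}$ for some $2\leq j\leq m-2$. For $m=4$ the vectors are given by (a). Their coefficients are $(a_1,a_2,a_3,a_4)=(3,1,2,1)$, and we take $j=2$.

Given a sequence for $m$, insert $v_j+v_{j+1}$ between $v_j$ and $v_{j+1}$. This preserves (a) and (b). It replaces the coefficients $(a_j,a_{j+1})$ by $(a_j+1,1,a_{j+1}+1)$, which is $(2,1,3)$ or $(3,1,2)$, and it changes no other coefficient. So the new sequence has all the required properties for $m+1$.
\end{proof}

Fix $m\geq 4$ and a sequence as in Lemma \ref{lem:vectors}.

\begin{prop}\label{prop:objects}
There are primitive objects $L_0,\dots,L_{m-1}$ and $N_2,\dots,N_{m+1}$ in $\A$, where an object with index $i$ has vector $v_i$ and phase $\phi_i$, such that
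$$\Hom(L_i,N_j)=0\qquad\text{whenever }j\leq i+2.$$
\end{prop}
\begin{proof}
By \eqref{eq:phase}, only the indices $j\in\{i,i+1,i+2\}$ need attention. Start with
$$L_0=\OO,\qquad L_1=S,\qquad N_2=\OO(\omega-y)[1].$$
Then $\Hom(L_0,N_2)\simeq D\Hom(\OO,\OO(y))=0$. Also $\Hom(L_1,N_2)\simeq D\Hom(\OO(-y),S)=0$, because the coefficient of $x_3$ in $y$ is not divisible by $p$.

For $i=2,\dots,m-1$ in turn, make two choices.
\begin{itemize}
\item Apply Lemma \ref{lem:choice}(1) to $L_{i-1}$, $v_i$ and $a_i$. This gives $N_{i+1}$, of vector $v_{i+1}$ and phase $\phi_{i+1}$, with $\Hom(L_{i-1},N_{i+1})=0$.
\item Apply Lemma \ref{lem:choice}(2) to $N_i$ and $N_{i+1}$. This gives $L_i$ with $\Hom(L_i,N_i\oplus N_{i+1})=0$.
\end{itemize}
Only $N_{m+1}$ is left, and its only condition is $\Hom(L_{m-1},N_{m+1})=0$. Since $\det(v_{m-1},v_{m+1})=1$, formula \eqref{eq:count} shows that $\Hom(L_{m-1},\tau^jS[1])\neq0$ for exactly one residue $j$. We choose a different residue $j\neq0$ and put $N_{m+1}=\tau^jS[1]$.

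The objects $L_0$ and $L_1$ are summands of $T$, and $N_{m+1}\in\A$ by \eqref{eq:simples}. All the others have phase in $(\frac12,1)$. So all the objects belong to $\A$.
\end{proof}

For $0\leq i\leq m-1$, let $\T_i$ consist of those $M\in\A$ whose indecomposable summands have phase at least $\phi_i$ and which satisfy
$$\Hom(M,N_2\oplus\dots\oplus N_{i+2})=0.$$
By \eqref{eq:phase}, the condition on phases says that $M$ has no nonzero map to an indecomposable of $\A$ with phase less than $\phi_i$. Hence $\T_i$ is a torsion class in $\A$. Put $\T_{-1}=\A$ and $\T_m=0$. We have $N_2\notin\T_0$, and $L_i\in\T_i\setminus\T_{i+1}$ for $0\leq i\leq m-1$. Therefore
\begin{equation}\label{eq:chain}
\A=\T_{-1}\supsetneq\T_0\supsetneq\dots\supsetneq\T_{m-1}\supsetneq\T_m=0.
\end{equation}

Set $\phi_{-1}=0$, $\phi_{m+2}=\frac32$, and $J_i=[\phi_{i-1},\phi_{i+2}]$ for $0\leq i\leq m$. Each $J_i$ has length less than $1$, since it lies in $[0,\frac34]$ when $i\leq2$ and in $(\frac12,\frac32]$ when $i\geq3$. The definitions and \eqref{eq:phase} give the following property.
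\begin{itemize}
\item[$(\star)$] For $0\leq i\leq m$, the indecomposables of $\T_{i-1}$ have phase at least $\phi_{i-1}$, and the indecomposables of $\T_i^\perp$ have phase at most $\phi_{i+2}$.
\end{itemize}
For the second half, note that every indecomposable of $\A$ with phase greater than $\phi_{i+2}$ belongs to $\T_i$.

\begin{thm}\label{thm:main}
The chain \eqref{eq:chain} can be refined to a maximal green sequence of $\la$. Its length is at least $m+1$. In particular, $\la$ has infinitely many maximal green sequences.
\end{thm}
\begin{proof}
Put $N_1=\tau S$ and $L_m=\OO[1]$, which have phases $\frac12$ and $1$. Since $S$ and $\OO$ are summands of $T$, every $M\in\A$ satisfies
$$\Hom(M,N_1)\simeq D\Hom(S,M[1])=0,\qquad\Hom(L_m,M)=0.$$
Let $0\leq i\leq m$ and $\HH_i=\T_{i-1}\cap\T_i^\perp$. Every indecomposable $M\in\HH_i$ satisfies $\Hom(L_i,M)=0$ and $\Hom(M,N_{i+1})=0$, and it has phase in $J_i$ by $(\star)$. The phases of $L_i$ and $N_{i+1}$ lie in $J_i$, and $\phi(L_i)<\phi(N_{i+1})$. By Lemma \ref{lem:finite}, $\HH_i$ has finitely many indecomposables.

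Let $\T$ be a torsion class with $\T_i\subseteq\T\subseteq\T_{i-1}$. A module belongs to $\T$ if and only if its quotient by its largest submodule in $\T_i$ belongs to $\T\cap\HH_i$. So $\T$ is determined by $\T\cap\HH_i$, and there are finitely many such $\T$. Choose a maximal chain in each of these $m+1$ finite intervals. Their union is a finite maximal chain of torsion classes containing \eqref{eq:chain}.
\end{proof}

\section{Mutation of cluster-tilting objects and an application}\label{sect:4}

\subsection{Passing to the cluster category}

A silting object of $\D$ need not be rigid in $\C$. The bounds $(\star)$ rule out this problem along our chains.

\begin{lem}\label{lem:rigid}
Let $U$ be a basic two-term silting complex with $\T_i\subseteq\T_U\subseteq\T_{i-1}$. Then all indecomposable summands of $U$ have phase in $J_i$, and $U$ is a basic cluster-tilting object in $\C$.
\end{lem}
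\begin{proof}
Let $X$ be an indecomposable summand, and take cohomology with respect to $\A$. Either $X=H^0(X)\in\T_U$, or there is a nonzero map $H^{-1}(X)[1]\to X$. In the first case $\phi(X)\geq\phi_{i-1}$ by $(\star)$. In the second case $\phi(X)\geq1>\phi_{i-1}$.

The object $\tau X$ is a complex of injective $\la$-modules in degrees $0$ and $1$. If $H^1(\tau X)\neq0$, then $\tau X$ has a nonzero map to $\A[-1]$, and so $\phi(X)\leq\frac12<\phi_{i+2}$. Otherwise $\tau X\in\A$. In this case $\Hom(M,\tau X)\simeq D\Hom(X,M[1])=0$ for all $M\in\T_U$, by \eqref{eq:pair}. So $\tau X\in\T_i^\perp$, and $\phi(X)\leq\phi_{i+2}$ by $(\star)$.

The functor $F=\tau^{-1}[1]$ raises phases by $1$, and $J_i$ has length less than $1$. Hence the indecomposable summands of $U$ remain pairwise non-isomorphic in $\C$. For two of them, $X$ and $Y$, only the terms $j=0,-1$ of $\bigoplus_j\Hom_\D(X,F^jY[1])$ can be nonzero, by \eqref{eq:phase}. Thus
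$$\Ext^1_\C(X,Y)\simeq\Hom_\D(X,Y[1])\oplus D\Hom_\D(Y,X[1])=0.$$
So $U$ is rigid in $\C$ and has as many indecomposable summands as $T$. In a $2$-Calabi--Yau category, such an object is cluster-tilting \cite{ZZ,AIR}.
\end{proof}

Since $\C$ is $2$-Calabi--Yau, its $T[1]$-cluster tilting objects in the sense of \cite{YZ} are its cluster-tilting objects. They form a poset isomorphic to that of support $\tau$-tilting $\End^{op}_\C(T)$-modules. By \cite[Section 4]{YZ}, an exchange triangle as in \eqref{eq:exchange} gives a left mutation in this poset when its third map factors through $\add T[1]$.

\begin{thm}\label{thm:cluster}
Every maximal green sequence of $\la$ which refines \eqref{eq:chain} gives a sequence of left mutations from $T$ to $T[1]$ in $\C$, and a maximal green sequence of $Q(p_1,p_2,p_3)$ of the same length.
\end{thm}
\begin{proof}
Let $U$ and $U'$ be consecutive silting complexes in the sequence, related by \eqref{eq:exchange}. Their torsion classes lie between $\T_i$ and $\T_{i-1}$ for the same $i$. By Lemma \ref{lem:rigid}, both are cluster-tilting in $\C$. They are distinct in $\C$, because $U_h$ and $U_h'$ have phases in $J_i$. So they are mutations of each other.

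In $\C$, the map $U_h\to B$ is a left $\add(U/U_h)$-approximation, since $\Ext^1_\C(U_h',U/U_h)=0$. It is minimal, since $U_h'$ has no summand in $\add(U/U_h)$. Thus \eqref{eq:exchange} is also an exchange triangle in $\C$. In $\D$ there is a triangle $T^1\to T^0\to U_h'\to T^1[1]$ with $T^0,T^1\in\add T$, and $\Hom_\D(T,U_h[1])=0$. So the third map of \eqref{eq:exchange} factors through $T^1[1]$. This proves the first assertion.

By Theorem \ref{thm:BKL}, the quivers of $U$ and $U'$ in $\C$ are related by mutation at $h$. As there are no loops, $B\simeq\bigoplus_jU_j^{b_{jh}}$, where $b_{jh}$ counts the arrows $j\to h$ in the quiver of $U$. Let $(d_j)$ be the basis of $K_0(\D)$ defined by $\chi(U_l,d_j)=\delta_{lj}$, and define $(d'_j)$ in the same way from $U'$. From $[U_h']=-[U_h]+\sum_jb_{jh}[U_j]$ we obtain
\begin{equation}\label{eq:dual}
d_h'=-d_h,\qquad d_j'=d_j+b_{jh}d_h\quad(j\neq h).
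\end{equation}

Choose $0\neq M\in\T_U\cap\T_{U'}^\perp$. By \eqref{eq:pair}, $\chi(U_j,M)=0$ for $j\neq h$, and $\chi(U_h,M)\geq0$. Hence $[M]$ is a positive multiple of $d_h$. Therefore $d_h\geq0$ in the basis of simple $\la$-modules.

For $U=T$, the $d_j$ are the classes of the simple modules, so they are the initial $c$-vectors. Comparing \eqref{eq:dual} with \eqref{eq:cvector}, we see by induction that each mutation is green and that the $d_j$ are the $c$-vectors at each step. At the end $U=T[1]$. The $d_j$ are then the negatives of the classes of the simple modules, and all vertices are red.
\end{proof}

\begin{cor}\label{cor:dichotomy}
Let $q_1,q_2,q_3\geq2$. Then $Q(q_1,q_2,q_3)$ has infinitely many maximal green sequences if and only if $\sum_i1/q_i\leq1$.
\end{cor}
\begin{proof}
Assume that $\sum_i1/q_i\leq1$. After reordering, $(q_1,q_2,q_3)$ is componentwise at least one of $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$. So its quiver is obtained from one of these three by repeatedly adding a source at the end of an arm. Now apply Theorems \ref{thm:main} and \ref{thm:cluster} and Lemma \ref{lem:source}.

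Assume that $\sum_i1/q_i>1$. Then the weighted projective line is derived equivalent to a tame hereditary algebra \cite{GL}. Any two cluster-tilting objects in its cluster category are connected by mutations \cite{BMRRT}. Hence $Q(q_1,q_2,q_3)$ is mutation equivalent to an acyclic quiver of affine type, and it has finitely many maximal green sequences by \cite{BHIT}.
\end{proof}

\subsection{An application}

A \emph{slope function} on $\md\la$ is a quotient $\mu=\theta/\kappa$ of real linear forms on $K_0(\D)$, where $\kappa$ is positive on nonzero modules. A nonzero module $M$ is \emph{$\mu$-stable} if $\mu(L)<\mu(M)$ for all submodules $0\neq L\subsetneq M$. For each $s\in\RR$, the modules all of whose nonzero quotients have $\mu>s$ form a torsion class. A maximal green sequence is \emph{linear} (see \cite{I}) if it consists of these torsion classes for some $\mu$ that has finitely many stable modules, with pairwise distinct values of $\mu$.

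\begin{thm}\label{thm:linear}
There is a constant $C$, depending only on $\la$, with the following property. If a slope function has only finitely many stable modules, then they all have dimension at most $C$.
\end{thm}
\begin{proof}
Suppose not. Choose slope functions $\mu_t=\theta_t/\kappa_t$, each with finitely many stable modules, and $\mu_t$-stable modules $M_t$ with $\dim M_t\to\infty$. We normalize so that $\theta_t(M_t)=0$ and $\|\theta_t\|=\|\kappa_t\|=1$. After passing to a subsequence,
$$\theta_t\to\theta\neq0,\qquad\kappa_t\to\kappa\neq0,\qquad [M_t]/\dim M_t\to r\neq0.$$
Then $\theta(r)=0$, and $r\in R$ because $\chi(M_t,M_t)\leq1$. The coordinates of $r$ in the basis of simple modules are the numbers $\chi(X,r)\geq 0$, where $X$ runs through the indecomposable summands of $T$. By \eqref{eq:radical}, $v(r)$ has argument $\pi\psi$ with $\psi\in[\frac12,1]$. Also $\phi(M_t)\to\psi$.

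Let $L$ and $N$ range over indecomposable modules of bounded dimension. By \eqref{eq:radical}, for all large $t$ we have
\begin{equation}\label{eq:limit}
\begin{aligned}
\psi-1<\phi(L)<\psi&\ \Longrightarrow\ \chi(L,M_t)>0\ \Longrightarrow\ \Hom(L,M_t)\neq0,\\
\psi<\phi(N)<\psi+1&\ \Longrightarrow\ \chi(M_t,N)>0\ \Longrightarrow\ \Hom(M_t,N)\neq0.
\end{aligned}
\end{equation}

Let $w\in\ZZ^2$ be primitive, with argument $\pi\phi$ where $\phi\in[\frac12,1]$. Write $\mathcal B_w$ for the infinite set of quasi-simple objects in the rank one tubes of phase $\phi$. They all have the same class $\delta_w\in R$, and $v(\delta_w)=pw$. They belong to $\A$ by \eqref{eq:phase} and the orthogonality of tubes, since no summand of $T$ lies in a rank one tube.
\medskip

\emph{Case 1: $v(r)$ is a positive multiple of a primitive vector $w$.} For each $t$, choose $B\in\mathcal B_w$ whose tube contains no shift of a $\mu_t$-stable module. The module $B$ has a stable submodule $L$ and a stable quotient $N$ with $\mu_t(L)\geq\mu_t(N)$. By \eqref{eq:phase} and the choice of the tube,
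$$\psi-1<\phi(L)<\psi<\phi(N)<\psi+1.$$
For large $t$, \eqref{eq:limit} gives nonzero non-invertible maps $L\to M_t$ and $M_t\to N$ between stable modules. Hence $\mu_t(L)<\mu_t(M_t)<\mu_t(N)$, a contradiction.
\medskip

\emph{Case 2: $v(r)$ has irrational direction.} Now $\frac12<\psi<1$. So all coordinates of $r$ are positive, and $\kappa(r)>0$. Put $V=\ker v$, so that $K_0(\D)\otimes\RR=R\oplus V$. The quadratic form is positive definite on $V$. Hence the $V$-components of the classes of indecomposables form a finite set.

We first show that $\theta(L)\leq0$ for every indecomposable module $L$ with $\phi(L)<\psi$. Otherwise, for large $t$, the module $L$ has a $\mu_t$-stable submodule $L'$ with $\mu_t(L')>0=\mu_t(M_t)$. Then $\Hom(L',M_t)=0$, while $0\leq\phi(L')<\psi<1$. This contradicts \eqref{eq:limit}.

By the theory of continued fractions, there is a sequence of primitive vectors $w$ whose arguments increase to $\pi\psi$ and whose distances to the line $\RR v(r)$ tend to $0$. Along this sequence, $\theta(\delta_w)\to0$. Each quasi-simple module $E$ in the direction $w$ has $\theta(E)\leq0$, and the classes of the quasi-simples in its tube sum to $\delta_w$. Therefore $\theta(E)\to0$. The $R$-component of $[E]$ is $\delta_w$ divided by the rank of the tube, so $\theta$ also tends to $0$ on the $V$-components of these classes. These components lie in a fixed finite set. For each $w$ they span $V$, by Theorem \ref{thm:tubular}(d), since the classes of the simple sheaves span the kernel of the rank. It follows that $\theta|_V=0$. Since $\theta(r)=0$ and $\theta(\delta_w)\leq0$, the form $\theta$ is a positive multiple of $\det(v(r),v(-))$.

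Put $f_w=\theta-\bigl(\theta(\delta_w)/\kappa(\delta_w)\bigr)\kappa$. The coefficient of $\kappa$ is $o(1/|w|)$, so the restriction of $f_w$ to $V$ has norm $o(1/|w|)$. Since $f_w(\delta_w)=0$, its restriction to $R$ is $\gamma_w\det(w,v(-))/|w|$, where $\gamma_w$ tends to a positive number.

Let $L$ be an indecomposable proper submodule of some $B\in\mathcal B_w$. Since $B$ is quasi-simple, $0\leq\phi(L)<\phi(B)<1$. Thus $\det(w,v(L))\leq-1$, and
$$f_w(L)\leq-\gamma_w/|w|+o(1/|w|)$$
uniformly in $L$. Fix $w$ for which the right-hand side is negative. Only finitely many classes $[L]$ occur for this $w$, so the strict inequalities persist when $(\theta,\kappa)$ is replaced by $(\theta_t,\kappa_t)$ with $t$ large. Then every member of the infinite set $\mathcal B_w$ is $\mu_t$-stable, a contradiction.
\end{proof}

\begin{cor}\label{cor:linear}
Only finitely many of the infinitely many maximal green sequences of $\la$ are linear.
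\end{cor}
\begin{proof}
The length of a linear sequence is the number of its stable modules, and these have pairwise distinct dimension vectors. So Theorem \ref{thm:linear} bounds the length. There are only finitely many mutation sequences of bounded length starting at $\la$.
\end{proof}

\section{Examples}\label{sect:5}

\begin{exm}
The first sequences given by Lemma \ref{lem:vectors} are as follows. We omit $v_0$, $v_1$ and $v_{m+1}$.
\begin{center}
\begin{tabular}{|c|l|l|}
\hline
$m$ & $v_2,\dots,v_m$ & $a_1,\dots,a_m$\\\hline
4 & $(-1,3),(-1,2),(-1,1)$ & $3,1,2,1$\\\hline
5 & $(-1,3),(-2,5),(-1,2),(-1,1)$ & $3,2,1,3,1$\\\hline
6 & $(-1,3),(-3,8),(-2,5),(-1,2),(-1,1)$ & $3,3,1,2,3,1$\\\hline
7 & $(-1,3),(-3,8),(-5,13),(-2,5),(-1,2),(-1,1)$ & $3,3,2,1,3,3,1$\\\hline
\end{tabular}
\end{center}
The entries of the inserted vectors are Fibonacci numbers up to sign, and their slopes converge to $-(3+\sqrt5)/2$. So the long maximal green sequences approach this irrational slope, cross it, and move away again.
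\end{exm}

\begin{exm}
Take the type $(3,3,3)$ and $m=4$. One possible outcome of Proposition \ref{prop:objects} is
\begin{align*}
&L_0=\OO,&&L_1=S,&&L_2=\OO(\omega-c)[1],&&L_3=\OO(\omega-2x_3)[1],\\
&N_2=\OO(-c)[1],&&N_3=\OO(-2x_3)[1],&&N_4=\OO(-\omega-x_3)[1],&&N_5=\tau S[1].
\end{align*}
A simple sheaf at an ordinary point has a nonzero map from $L_0\in\T_0$ and a nonzero map to $N_2\in\T_0^\perp$. It therefore belongs to neither $\T_0$ nor $\T_0^\perp$, and so to none of the categories $\HH_i$. This is how the chain avoids the one-parameter family of slope $\infty$.
\end{exm}

\end{document}
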